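\documentclass[12pt]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\begin{center}
\begin{Large}
\textbf{A short proof of the multiplicity bound for limit cycles born from hyperbolic polycycles}
\end{Large}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\tableofcontents
\newpage

\begin{abstract}
Dukov proved that a hyperbolic polycycle with $n$ separatrix connections and generic characteristic numbers gives birth to no limit cycle of multiplicity greater than $n$. We give a short proof of this theorem. After rescaling along the cycle, the Poincar\'e map tends to an explicit composition of power functions, and the theorem follows from the chain rule for the first derivative of that composition. Beyond elementary analysis we use only the stable manifold theorem and the existence of the resultant. We also obtain the explicit genericity conditions for $n\le 4$ by hand.
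\end{abstract}

\section{Introduction}

Let $v_0$ be a $C^\infty$ vector field on an orientable surface $\mathcal M$.

\begin{definition}
A \textit{hyperbolic polycycle} of $v_0$ is a finite directed Eulerian graph $\gamma\subset\mathcal M$ whose vertices are hyperbolic saddles and whose edges are separatrix connections, directed by time.
\end{definition}

A limit cycle has \textit{multiplicity} greater than $m$ if its Poincar\'e map $P$ satisfies $P(x)-x=O((x-x_1)^{m+1})$ at the corresponding fixed point $x_1$. Such a cycle is \textit{born} from $\gamma$ if there are fields $v_\alpha$, $\alpha\in\mathbb N$, tending to $v_0$ in the $C^\infty$ topology, with limit cycles of multiplicity greater than $m$ that tend to $\gamma$, or to a part of it, in the Hausdorff metric. For birth in a family $\{v_\delta\}$ one takes the fields $v_{\delta_\alpha}$ with $\delta_\alpha\to0$.

As in \cite{D}, the cycles are understood to make one turn: they follow no connection twice. In \cite[\S2.2]{D} this is built in, since a cycle is identified with a fixed point of the map that follows each connection once. By the Jordan curve theorem it is automatic whenever a neighbourhood of $\gamma$ embeds in the sphere. This covers all polycycles in the plane or the sphere, and all polycycles with pairwise distinct saddles.

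Most work on polycycles concerns their \textit{cyclicity}, the number of cycles that can be born at once. Mourtada \cite{M2} proved that it is finite for generic hyperbolic polycycles. Ilyashenko and Yakovenko \cite{IY} did so for elementary polycycles in generic families, and explicit bounds were found by Kaloshin \cite{K} and by Kaleda and Shchurov \cite{KS}. Panazzolo \cite{P} estimated the number of fixed points of the model return map, a composition of powers and translations. For lower bounds see \cite{BGS,D2}.

These upper bounds grow rapidly with the number of vertices or parameters. For the multiplicity, Dukov \cite{D} obtained a linear bound. We know of no other proof of his theorem, and our purpose is to give a simpler one.

\paragraph{Main results.}
Let $\gamma$ have $n$ connections, and let the $i$th connection end at the saddle $S_i$. The saddles need not be distinct. The \textit{characteristic number} $\lambda_i$ of $S_i$ is the absolute value of its negative eigenvalue divided by its positive eigenvalue.

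\begin{theorem}[Dukov]\label{th:main}
For every $n$ there is a polynomial $\mathcal L_n\in\mathbb Z[\lambda_1,\dots,\lambda_n]$, depending only on $n$, such that $\mathcal L_n(\mu,\dots,\mu)\not\equiv0$ and the following holds. If
\begin{equation}\label{eq:generic}
\mathcal L_n(\lambda_1,\dots,\lambda_n)\ne0,
\end{equation}
then no limit cycle of multiplicity greater than $n$ is born from $\gamma$.
\end{theorem}

Since $\mathcal L_n$ is nontrivial on the diagonal, it remains nontrivial when some variables are identified. So whichever saddles coincide, (\ref{eq:generic}) holds for an open dense set of the possible characteristic numbers. In \cite{D} a family is called generic when (\ref{eq:generic}) holds, which gives the original wording of the result.

\begin{corollary}
Limit cycles born from $\gamma$ in a generic family with $n$, or any finite number of, parameters have multiplicity at most $n$.
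\end{corollary}

For small $n$ the condition is explicit. Put
\begin{gather*}
\Lambda_n=\prod_{\varnothing\ne I\subset\{1,\dots,n\}}\Big(\prod_{i\in I}\lambda_i-1\Big),\\
M(\lambda_1,\lambda_2,\lambda_3)=4(\lambda_1\lambda_2\lambda_3-1)-(\lambda_1-1)(\lambda_2-1)(\lambda_3-1).
\end{gather*}

\begin{theorem}[Dukov]\label{th:small}
Theorem \ref{th:main} holds with $\mathcal L_n=\Lambda_n$ for $n\le3$, and with $\mathcal L_4=\Lambda_4\prod_{i<j<k}M(\lambda_i,\lambda_j,\lambda_k)$.
\end{theorem}

We take four ideas from \cite{D}: the quantities $Z_i$ of Section \ref{sec:cycles}, the fact that one of them vanishes in the limit, the use of a resultant, and the study of that resultant near $(1,\dots,1)$. We use none of the statements proved there. The simplifications are as follows.
\begin{itemize}
\item The proof in \cite{D} computes all derivatives of $\ln P'$, using two recursive families of polynomials and a differential operator. We rescale the maps and take the limit first. The limit has a closed form, so this computation disappears.
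\item One telescoping product replaces the two inductions that produce the vanishing coordinate, and no reduction to $n-1$ variables is needed.
\item Nontriviality of the resultant is read off from the chain rule, without a limit operator, power sums or Newton's identities.
\item The asymptotics of the saddle map, which \cite{D} imports from \cite{T} together with a calculus of remainders, is proved directly in the weak form we need. No normal form theorem is used.
\end{itemize}

Theorem \ref{th:main} is proved in Sections \ref{sec:series} and \ref{sec:resultant}. The later sections are not needed for it.

\section{From vector fields to power series}\label{sec:series}

\subsection{Correspondence maps}\label{sec:maps}

Fix a short transversal, with a smooth coordinate, to each connection of $\gamma$. Consider fields $v_\alpha\to v_0$ with limit cycles tending to $\gamma$ or to a part of it. Each cycle alternately follows a connection and passes a saddle. After taking a subsequence, all the cycles follow the same $m$ connections in the same order, where $1\le m\le n$. We renumber these connections $1,\dots,m$ in that order and read indices modulo $m$. From now on the index $\alpha$ is omitted, and arrows denote limits as $\alpha\to\infty$.

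Let $\Gamma_i$ be the transversal to the $i$th connection. Shift its coordinate so that the incoming separatrix of the perturbed saddle $S_i$ is at $0$, and choose the sign so that the cycle crosses $\Gamma_i$ at a point $x_i>0$. Then $x_i\to0$. The map from $\Gamma_i$ to $\Gamma_{i+1}$ along orbits is
\[
f_i(x)=\tau_i\pm\Delta_i(x),\qquad x>0.
\]
Here $\tau_i$ is the coordinate of the outgoing separatrix of $S_i$, and $\Delta_i(x)>0$ is the distance from it. We call $\Delta_i$ the \textit{correspondence map} of the saddle. Thus
\[
P=f_m\circ\dots\circ f_1,\qquad f_i(x_i)=x_{i+1},\qquad x_{m+1}=x_1 .
\]

\subsection{Passing to the limit. One saddle}\label{sec:saddle}

Convergence \textit{as series} will mean convergence of each Taylor coefficient at the origin. It is preserved by products and by substitution of series without constant term.

The next lemma also follows from the known asymptotics of correspondence maps \cite{M1,T}. Our proof uses two classical devices, the logarithmic chart and the first step of Dulac's normalization.

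\begin{lemma}\label{lm:saddle}
Let $\Delta$ be the correspondence map of a saddle whose characteristic number for $v_0$ is $\lambda$. If $\alpha\to\infty$ and $x\to+0$, then
\begin{align}
\frac{\ln (x\Delta'(x))}{\ln x}&\to\lambda, \label{eq:size}\\
\frac{\Delta'(x(1+u))}{\Delta'(x)}&\to(1+u)^{\lambda-1}\quad\text{as series in }u. \label{eq:shape}
\end{align}
\end{lemma}

\begin{proof}
Put $x=e^s$ and $h(s)=\ln\Delta(e^s)$. It suffices to show that, as $\alpha\to\infty$ and $s\to-\infty$,
\begin{equation}\label{eq:log}
h(s)/s\to\lambda,\qquad h'(s)\to\lambda,\qquad h^{(q)}(s)\to0\quad(q\ge2).
\end{equation}
Indeed, $x\Delta'(x)=e^{h(s)}h'(s)$, which gives (\ref{eq:size}). With $\sigma=\ln(1+u)$, the ratio in (\ref{eq:shape}) equals $e^{h(s+\sigma)-h(s)-\sigma}\,h'(s+\sigma)/h'(s)$, which tends to $e^{(\lambda-1)\sigma}$ as a series.

By the chain rule, property (\ref{eq:log}) is preserved under composition, and the exponents multiply. A regular transition along a compact arc of a separatrix has the form $x\mapsto xe^{\rho(x)}$, where $\rho$ and each of its derivatives are bounded uniformly in $\alpha$. For it $h(s)=s+\rho(e^s)$, so (\ref{eq:log}) holds with exponent $1$. We may therefore prove (\ref{eq:log}) for transversals and charts of our choice near the saddle.

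By the stable manifold theorem \cite[Ch.~2, \S6]{PdM}, the local invariant curves of a hyperbolic saddle are smooth and depend continuously on the field in every $C^r$ topology. Take them as coordinate axes, so that the orbits pass through the first quadrant, arriving along the $y$-axis. The orbits satisfy
\[
\frac{dy}{y}=-A(x,y)\frac{dx}{x},\qquad \nu:=A(0,0)\to\lambda .
\]
Here $A$ is smooth and positive. It converges with all derivatives as $\alpha\to\infty$, and so do the charts. Change the coordinates to
\[
x\exp\int_0^x\Big(\frac{A(\xi,0)}{\nu}-1\Big)\frac{d\xi}{\xi},\qquad
y\exp\int_0^y\Big(\frac{\nu}{A(0,\eta)}-1\Big)\frac{d\eta}{\eta}.
\]
This replaces $A$ by $\nu^2A(x,y)/\big(A(x,0)A(0,y)\big)$, which equals $\nu$ on both axes. After a fixed dilation we may thus assume that $A=\nu+xy\,b(x,y)$ on $[0,3]^2$, where $b$ and each of its derivatives are bounded uniformly in $\alpha$.

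Use the transversals $\{y=1\}$ and $\{x=1\}$. Write the orbit starting at $(e^s,1)$ as $x=e^{(1-t)s}$, $y=e^{\nu ts+w}$, where $0\le t\le1$ and $w=w(t,s)$. Then
\[
\frac{\partial w}{\partial t}=\Phi(t,w,s):=s\,xy\,b(x,y),\qquad w(0,s)=0,\qquad h(s)=\nu s+w(1,s).
\]
For $|w|\le1$ we have $xy\le e^{1+\min(1,\nu)s}$. On functions of $x,y$ the derivatives $\partial_w$ and $\partial_s$ act as $y\partial_y$ and $(1-t)x\partial_x+\nu ty\partial_y$, so they preserve the factor $xy$. Hence $\Phi$ and each of its derivatives in $w,s$ tend to zero uniformly for $0\le t\le1$, $|w|\le1$. In particular, $w$ is defined for $0\le t\le1$ and tends to zero. By induction on $q\ge1$, the function $W=\partial_s^qw$ solves $\partial_tW=\Phi_wW+o(1)$ with $W|_{t=0}=0$, and so tends to zero uniformly in $t$. This proves (\ref{eq:log}).
\end{proof}

\subsection{Passing to the limit. A multiple cycle}\label{sec:cycles}

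For $z=(z_1,\dots,z_m)$ define power series in $t$ by
\begin{equation}\label{eq:model}
g_i(t)=\int_0^t(1+z_iu)^{\lambda_i-1}\,du,\qquad G_i=g_i\circ\dots\circ g_1,\qquad G_0(t)=t .
\end{equation}
Note that $g_i(t)=t$ if $z_i=0$ or $\lambda_i=1$.

\begin{proposition}\label{pr:limit}
Suppose that the cycles of Section \ref{sec:maps} have multiplicity greater than $m$, and that $\lambda_1\cdots\lambda_m\ne1$. Then some nonzero $z\in\mathbb R^m$ satisfies
\begin{equation}\label{eq:system}
G_m(t)=t+O(t^{m+1}),\qquad z_1\cdots z_m=0 .
\end{equation}
\end{proposition}

\begin{proof}
Carry a tangent vector $e_1\ne0$ around the cycle, setting $e_{i+1}=f_i'(x_i)e_i$. Since $P'(x_1)=1$, we have $e_{m+1}=e_1$. Put $Z_i=e_i/x_i$ and choose $e_1$ so that $\max_i|Z_i|=1$. Along a subsequence, $(Z_1,\dots,Z_m)\to z\ne0$.

On $\Gamma_i$ take the coordinate $t$ given by $x=x_i+e_it=x_i(1+Z_it)$. In these coordinates $f_i$ becomes $\tilde f_i(t)=\big(f_i(x_i+e_it)-x_{i+1}\big)/e_{i+1}$. We have $\tilde f_i(0)=0$ and, by (\ref{eq:shape}),
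\[
\tilde f_i'(t)=\frac{\Delta_i'(x_i(1+Z_it))}{\Delta_i'(x_i)}\to(1+z_it)^{\lambda_i-1}.
\]
So $\tilde f_i\to g_i$ as series. The composition $\tilde f_m\circ\dots\circ\tilde f_1$ is the map $P$ in the coordinate $t$, and hence equals $t+O(t^{m+1})$. The same is then true of its limit $G_m$.

Suppose that no $z_i$ is zero. In the identity $x_{i+1}=|Z_i/Z_{i+1}|\cdot x_i\Delta_i'(x_i)$ the first factor then has a finite nonzero limit. So (\ref{eq:size}) gives $\ln x_{i+1}/\ln x_i\to\lambda_i$, and
\[
1=\prod_{i=1}^m\frac{\ln x_{i+1}}{\ln x_i}\to\lambda_1\cdots\lambda_m ,
\]
contrary to the assumption.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}\label{sec:proof}

We recall the defining property of the resultant \cite[Ch.~3, Theorem 2.3]{CLO}. For $m$ forms of given positive degrees in $m$ variables, it is an integer polynomial in their coefficients that vanishes exactly when the forms have a common zero in $\mathbb C^m\setminus\{0\}$.

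Since $g_i^{(l+1)}(0)=(\lambda_i-1)\cdots(\lambda_i-l)z_i^l$, the derivative $G_m^{(l+1)}(0)$ is an integer polynomial in $\lambda$ and $z$. It is homogeneous of degree $l$ in $z$, because replacing $z$ by $cz$ turns $G_m(t)$ into $G_m(ct)/c$. Thus (\ref{eq:system}) says that the $m$ forms
\[
G_m^{(l+1)}(0)\quad(1\le l\le m-1),\qquad z_1\cdots z_m
\]
vanish at $z$. Let $\mathcal R_m\in\mathbb Z[\lambda_1,\dots,\lambda_m]$ be their resultant. The next lemma is proved in Section \ref{sec:resultant}.

\begin{lemma}\label{lm:resultant}
For every $m\ge1$ we have $\mathcal R_m(\mu,\dots,\mu)\not\equiv0$.
\end{lemma}

Define
\begin{equation}\label{eq:L}
\mathcal L_n=\prod_{m=1}^n\ \prod_{(i_1,\dots,i_m)}(\lambda_{i_1}\cdots\lambda_{i_m}-1)\,\mathcal R_m(\lambda_{i_1},\dots,\lambda_{i_m}),
\end{equation}
where the inner product is over all ordered $m$-tuples of distinct indices from $\{1,\dots,n\}$. This polynomial does not depend on the numbering of the connections. By Lemma \ref{lm:resultant}, it is nontrivial on the diagonal.

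Suppose that a cycle of multiplicity greater than $n$ is born from $\gamma$. It follows $m\le n$ connections, numbered as in Section \ref{sec:maps}. By Proposition \ref{pr:limit}, either $\lambda_1\cdots\lambda_m=1$ or $\mathcal R_m(\lambda_1,\dots,\lambda_m)=0$. In both cases (\ref{eq:generic}) fails. \qed

\begin{remark}
A cycle that follows all $n$ connections in a given order, the case worked out in \cite{D}, needs only the factor $(\lambda_1\cdots\lambda_n-1)\mathcal R_n$. The other factors of (\ref{eq:L}) account for parts of $\gamma$ and for other orders.
\end{remark}

\section{The resultant is nontrivial}\label{sec:resultant}

\begin{proof}[Proof of Lemma \ref{lm:resultant}]
For $\lambda_1=\dots=\lambda_m=\mu$, the chain rule applied to (\ref{eq:model}) gives
\[
G_m'(t)=\Pi(t)^{\mu-1},\qquad\text{where}\quad \Pi(t)=\prod_{i=1}^m\big(1+z_iG_{i-1}(t)\big).
\]
So for $\mu\ne1$ system (\ref{eq:system}) implies
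\begin{equation}\label{eq:Pi}
\Pi(t)=1+O(t^m),\qquad z_1\cdots z_m=0 .
\end{equation}
If the lemma were false, (\ref{eq:Pi}) would have a solution $z$ on the unit sphere of $\mathbb C^m$ for every $\mu\ne1$. The coefficients of $\Pi$ are polynomials in $\mu$ and $z$, so by compactness there would be such a solution for $\mu=1$ too.

But for $\mu=1$ every $G_i(t)$ equals $t$, and $\Pi(t)=\prod_i(1+z_it)$. This polynomial has degree less than $m$, because $z_1\cdots z_m=0$. Hence $\Pi(t)=1+O(t^m)$ means that $\Pi\equiv1$. Then $z=0$, a contradiction.
\end{proof}

This completes the proof of Theorem \ref{th:main}.

\section{Proof of Theorem \ref{th:small}}

The polynomials in the statement are symmetric and nontrivial on the diagonal. Let $n\le4$, let the corresponding polynomial be nonzero at $(\lambda_1,\dots,\lambda_n)$, and suppose that a cycle of multiplicity greater than $n$ is born. Take $z$ from Proposition \ref{pr:limit}, delete the identity factors $g_i$ with $z_i=0$, and renumber. There remain $k$ factors, $1\le k\le n-1$, with all $z_i\ne0$ and $G_k(t)=t+O(t^{k+2})$.

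Put $a_i=(\lambda_i-1)z_i\ne0$ and $b_i=(\lambda_i+1)z_i$. Then $G_i''(0)=a_1+\dots+a_i$. The Schwarzian derivative $\mathcal Sg=(g''/g')'-\frac12(g''/g')^2$ obeys the rule $\mathcal S(g\circ f)=(\mathcal Sg\circ f)(f')^2+\mathcal Sf$. Since $-2\mathcal Sg_i=a_ib_i/(1+z_it)^2$, we get
\[
\sum_{i=1}^ka_ib_i\Big(\frac{G_{i-1}'}{1+z_iG_{i-1}}\Big)^2=-2\mathcal SG_k=O(t^{k-1}).
\]
Together with $G_k''(0)=0$ and $2z_i=b_i-a_i$, this gives the first $k$ of the equations
\begin{equation}\label{eq:three}
\sum_i a_i=0,\qquad \sum_i a_ib_i=0,\qquad \sum_i a_ib_i^2=\sum_i a_ib_i\Big(a_i+2\sum_{j<i}a_j\Big).
\end{equation}

\paragraph{Case $k=1$.} The first equation contradicts $a_1\ne0$.

\paragraph{Case $k=2$.} We get $a_2=-a_1$ and $b_2=b_1$. Therefore $0=a_1b_2+a_2b_1=2(\lambda_1\lambda_2-1)z_1z_2$, which contradicts $\Lambda_n\ne0$.

\paragraph{Case $k=3$.} Here $n=4$. The vector $a$ is orthogonal to $b$ and to $(1,1,1)$, so their cross product is a multiple of $a$:
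\[
(b_2-b_3,\ b_3-b_1,\ b_1-b_2)=\theta\,(a_1,a_2,a_3).
\]
Put $p=a_1a_2a_3\ne0$. By the first two equations of (\ref{eq:three}), the left side of the third equals
\[
\sum_i a_i(b_i-b_1)(b_i-b_2)=a_3(b_3-b_1)(b_3-b_2)=-\theta^2p,
\]
and its right side equals
\[
a_1^2b_1+(a_1-a_3)a_2b_2-a_3^2b_3=a_1a_3(b_1-b_3)=-\theta p .
\]
Hence $\theta=0$ or $\theta=1$. Next, $b_2b_3=b_1^2-\sigma_1b_1+\sigma_2$ and cyclically, where $\sigma_1,\sigma_2$ are the elementary symmetric functions of the $b_i$. So $a_1b_2b_3+a_2b_3b_1+a_3b_1b_2=\sum_i a_ib_i^2=-\theta^2p$, and
\[
\prod_i(b_i+a_i)-\prod_i(b_i-a_i)=2(1-\theta^2)p .
\]
Substituting $b_i+a_i=2\lambda_iz_i$ and $b_i-a_i=2z_i$, and dividing by $2z_1z_2z_3$, we obtain
\[
4(\lambda_1\lambda_2\lambda_3-1)=(1-\theta^2)(\lambda_1-1)(\lambda_2-1)(\lambda_3-1).
\]
For $\theta=1$ this says that $\lambda_1\lambda_2\lambda_3=1$, and for $\theta=0$ that $M(\lambda_1,\lambda_2,\lambda_3)=0$. Both are excluded by assumption. \qed

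\section{Multiple fixed points of maps of the line}

The same argument gives the finitely smooth version of the two theorems stated in \cite[\S5]{D}. Let $f_1,\dots,f_n$ be $C^r$ functions of $x>0$, with $r\ge\max(n,2)$, that depend on a parameter $\delta$. Suppose that each $f_i'$ is nonzero and continuous in $(\delta,x)$, and that as $\delta,x\to0$
\[
f_i\to0,\qquad x^q\frac{\partial^q}{\partial x^q}\ln|f_i'|\to(-1)^{q-1}(q-1)!\,(\lambda_i-1),\quad 1\le q\le r-1 .
\]
The second condition is exactly (\ref{eq:shape}) for $|f_i'|$, up to order $r-1$. Integrating its case $q=1$ from a small fixed value of $x$ gives (\ref{eq:size}). The proof of Proposition \ref{pr:limit} uses nothing else. Hence, under (\ref{eq:generic}), every fixed point of $f_n\circ\dots\circ f_1$ with $(\delta,x)$ close enough to zero has multiplicity at most $n$.

\section{An open question}

If saddles coincide and no neighbourhood of $\gamma$ embeds in the sphere, a closed orbit may follow a connection several times. Such orbits lie outside the setting of this paper and of the proof in \cite{D}. Proposition \ref{pr:limit} does not use that the connections are distinct. So for each fixed itinerary of length $N$ and generic characteristic numbers, the multiplicity is at most $N$. We do not know whether there is a bound linear in $n$ that holds for all itineraries.

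\end{document}
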